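\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\LL}{\mathsf L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\NN}{\llbracket N\rrbracket}

\begin{document}

\title[A short proof of a polymer scaling limit]{A short proof of the scaling limit of a long-range polymer in time-correlated Gaussian environment}
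\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F05, 60H15, 82D60}
\keywords{Directed polymer, intermediate disorder, stochastic heat equation, fractional noise, coupling}

\begin{abstract}
This paper gives a short proof of two theorems of Rang, Song and Wang on a long-range random walk in a Gaussian environment with independent sites and power-law memory in time. They state that the ordinary and the Wick-ordered partition functions converge to the Stratonovich and the It\^o-Skorohod solutions of a fractional stochastic heat equation. We build the disorder and the limiting noise from one white noise. Both theorems then follow from dominated convergence in the spatial frequency and simple moment bounds, and the convergence holds in mean square.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Directed polymers in random environment go back to Huse and Henley \cite{HH}; see \cite{Comets} for an account. In dimension $1+1$, Alberts, Khanin and Quastel \cite{AKQ} found that the partition function converges to the solution of the stochastic heat equation when i.i.d.\ disorder is weakened at the right rate. Caravenna, Sun and Zygouras \cite{CSZ} extended this to long-range walks. Rang \cite{Rang} allowed correlations in space, and Shen, Song, Sun and Xu \cite{SSSX} obtained a Stratonovich limit for an environment made of independent walks.

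Rang, Song and Wang \cite{RSW} treated Gaussian disorder with long memory in time, and found both a Stratonovich and an It\^o-Skorohod limit. Our aim is to prove their two theorems, for the full range of parameters, by a direct argument that uses no result of \cite{RSW}.

\subsection{Notations and known results}

We write $\NN=\{1,\dots,N\}$ and $\Delta_m=\{0<t_1<\dots<t_m<1\}$, with the convention $t_0=0$. The centered Gaussian density of variance $\ep$ is $p_\ep$. The positive constants $c,C$ may change between occurrences, but do not depend on $m,n,N,\ep$ or on variables of integration. An integral $\iint$ without limits is over $(s,t)\in[0,1]^2$.

The proof in \cite{RSW} expands the partition function in powers of the disorder. It establishes limit theorems for Wick $U$-statistics, using a Jensen-type inequality for the fractional norm. It then matches the traces in the Hu-Meyer formula with their discrete versions by the local limit theorem, and bounds the remainder of the series. To our knowledge this is the only earlier proof of the two theorems.

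Several neighbouring models have been studied since. The correlated pinning model is treated through $U$-statistics in \cite{LSWZ}, and through finite-dimensional Gaussian projections in \cite{SWW}. Xia and Zheng \cite{XZ} approximate the Skorohod solution driven by a fractional Brownian sheet by a random walk scheme, with $L^p$ error bounds. The work closest to ours is that of Deya \cite{Deya}. He considers the simple random walk in discrete fractional Gaussian noise, in a rougher regime that requires renormalization. He realizes the environment on the probability space of the limiting noise, as we do. He then proves convergence of $\mathcal S$-transforms and second moments, by means of invariance principles for self- and mutual intersections.

\subsection{Model description}

Fix $\rho\in(1,2]$ and $H\in(1/2,1]$, and put
\[
\theta=H-\frac1{2\rho}>0 .
\]
Let $X$ be the symmetric stable process with $\E\e^{\ii\xi X_t}=\e^{-c_\rho t|\xi|^\rho}$, and let $\fg(t,\cdot)$ be the density of $X_t$. Let $S$ be a random walk on $\Z$ with $S_0=0$ and i.i.d.\ steps whose characteristic function is $\psi$. We assume that
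\begin{equation}\label{e:walk}
n^{-1/\rho}S_n\xrightarrow{\ d\ }X_1,\qquad |\psi(v)|<1\quad\text{for }0<|v|\le\pi .
\end{equation}
The second condition says that the step distribution has span one. The disorder $\omega$ is a centered Gaussian field, independent of $S$, with
\begin{equation}\label{e:disorder}
\E[\omega(n,l)\omega(n',l')]=\gamma(n-n')\one_{\{l=l'\}},\qquad
\gamma(n)\sim|n|^{2H-2}\quad\text{as }|n|\to\infty .
\end{equation}
Both \eqref{e:walk} and \eqref{e:disorder} are part of the setting of \cite[Section 1.2]{RSW}.

For $k\in\Z$, let $\bar S_i=k-S_{N+1-i}$ be the backward walk that is at $k$ at time $N+1$. The two partition functions are
\begin{align*}
Z^{(N)}_\omega(\beta,k)&=\E_S\exp\Big(\beta\sum_{i=1}^N\omega(i,\bar S_i)\Big),\\
\tilde Z^{(N)}_\omega(\beta,k)&=\E_S\exp\Big(\beta\sum_{i=1}^N\omega(i,\bar S_i)-\frac{\beta^2}2\sum_{i,j=1}^N\gamma(i-j)\one_{\{\bar S_i=\bar S_j\}}\Big).
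\end{align*}

\subsection{Main results, strategy and discussion}

The limiting equation is
\begin{equation}\label{e:she}
\partial_tu=-c_\rho(-\Delta)^{\rho/2}u+\beta u\dot W,\qquad u(0,\cdot)=1,
\end{equation}
where $\dot W$ is centered Gaussian noise with covariance $|t-s|^{2H-2}\delta(x-y)$. As in \cite{RSW}, its mild Stratonovich solution $u$ and its mild It\^o-Skorohod solution $\tilde u$ are the series obtained by iterating the mild form of \eqref{e:she}. We recall them, and prove that they converge, in Section~\ref{s:spde}.

Fix $\beta>0$, $x_0\in\R$ and any integers $k_N$, for instance $k_N=\lfloor N^{1/\rho}x_0\rfloor$. The following statements contain Theorems 1.1 and 1.2 of \cite{RSW}.

\begin{theorem}\label{t:strat}
Assume \eqref{e:walk}, \eqref{e:disorder} and $\theta>1/2$. Then
\[
Z^{(N)}_\omega(\beta N^{-\theta},k_N)\xrightarrow{\ d\ }u(1,x_0)\qquad\text{as }N\to\infty .
\]
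Moreover, $\dot W$ and a copy of $\omega|_{\NN\times\Z}$ for each $N$ can be defined on one probability space so that the convergence holds in $L^p$ for all $1\le p<\infty$.
\end{theorem}

\begin{theorem}\label{t:skor}
Assume \eqref{e:walk} and \eqref{e:disorder}, with any $H\in(1/2,1]$ and $\rho\in(1,2]$. Then
\[
\tilde Z^{(N)}_\omega(\beta N^{-\theta},k_N)\xrightarrow{\ d\ }\tilde u(1,x_0)\qquad\text{as }N\to\infty .
\]
Under the same coupling, the convergence holds in $L^2$.
\end{theorem}

Here is the strategy. We obtain $\dot W$ and $\omega$ from one space-time white noise $B$, by applying the square roots $A$ and $A_N$ of their temporal covariance operators. A lattice site is represented by a sinc function. The rescaled energy of the walk is then a Wiener integral $B(h_N)$, and the spatial Fourier transform of $h_N$ is
\[
\widehat{h_N}(\xi)=\one_{\{|\xi|\le\pi N^{1/\rho}\}}\,A_N\e^{\ii\xi X^N},
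\]
where $X^N$ is the rescaled walk. For each $\xi$ this tends to $A\e^{\ii\xi X}$. When $\theta>1/2$, dominated convergence in $\xi$ shows that the energies themselves converge. Uniform integrability then gives Theorem~\ref{t:strat}, with no expansion of the discrete partition function. For Theorem~\ref{t:skor} we take the same limit in the chaos kernels. Since the operators $A_N$ are uniformly bounded, only the estimate for white noise is needed there.

We close with some comments.

\smallskip\noindent\textbf{(i)} The proof needs no $U$-statistics, traces, local limit theorem or Hardy-Littlewood-Sobolev inequality, and no invariance principle for intersection local times is taken as input. Apart from textbook analysis and the basic properties of Wiener integrals, it quotes only Skorokhod's invariance principle and representation theorem, stated in Appendix~\ref{s:app}.

\smallskip\noindent\textbf{(ii)} The bound $\mathbb P(S_1=l)\le C|l|^{-1-\rho}$, assumed in \cite{RSW} for $\rho<2$, is not needed. That a coupling should give a strong form of the theorems is remarked in \cite[Section 1.3]{RSW}. The construction below provides one for every $\gamma$ satisfying \eqref{e:disorder}. It relies on Gaussianity, and we claim no rate of convergence.

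\smallskip\noindent\textbf{(iii)} The individual tools are known. Realizing Gaussian fields through square roots of their covariances is classical, and treating the energy as a Hilbert space valued function of the path follows the point of view of Shamov \cite{Shamov}. Band-limited extension of lattice fields is used, for example, in \cite{CGP}. The construction of the Feynman-Kac functional by mollification comes from \cite{HNS,Song}, and $L^2$ convergence of chaos kernels is the method of \cite{AKQ,CSZ}. Our exponential bound combines Khas'minskii's moment argument \cite{Khas} with Jensen's inequality in one time variable, a device familiar from estimates for the polaron.

\smallskip
Section~\ref{s:spde} describes the two solutions and proves the main approximation result. Section~\ref{s:conv} constructs the coupling and proves the theorems. Appendix~\ref{s:app} lists the standard facts that we use.

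\section{On the SPDE}\label{s:spde}

\subsection{Preliminaries on Gaussian spaces}

Let $\LL=L^2([0,1]\times\R)$. The symbol $\|\cdot\|$ denotes the norm of whichever $L^2$ space of functions is in use, or the operator norm. Fourier transforms act on the space variables only:
\[
\hat f(\xi)=\int_\R\e^{\ii\xi y}f(\cdot,y)\D y\in L^2([0,1];\mathbb C),\qquad
\|f\|^2=\frac1{2\pi}\int_\R\|\hat f(\xi)\|^2\D\xi .
\]
A bounded operator $R$ on $L^2[0,1]$ acts on $\LL$ through the time variable, and commutes with the Fourier transform. If $R_n\to R$ strongly, then $\sup_n\|R_n\|<\infty$. Hence $R_n^{\otimes m}\to R^{\otimes m}$ strongly on $\LL^{\otimes m}$, since this is clear on product functions.

Let $B$ be a white noise, that is, an isonormal Gaussian process on $\LL$. Its multiple Wiener integrals $I_m$ satisfy, for symmetric $F,G$ and for $f\in\LL$,
\begin{equation}\label{e:wiener}
\E[I_m(F)I_n(G)]=\one_{\{m=n\}}\,m!\,\langle F,G\rangle,\qquad
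\e^{B(f)-\|f\|^2/2}=\sum_{m\ge0}\frac{I_m(f^{\otimes m})}{m!};
\end{equation}
see \cite[Section 1.1]{Nualart}.

All paths will be defined on the probability space of $X$, independently of $B$. We write $\E_X$ for expectation over that space and $\E$ for the full expectation. For a random $f\in\LL$ that depends only on the paths, set $B(f)=\sum_j\langle f,\phi_j\rangle B(\phi_j)$, where $(\phi_j)$ is an orthonormal basis. Given the paths, $B(f)$ is centered Gaussian with variance $\|f\|^2$.

Let $K$ be the integral operator on $L^2[0,1]$ with kernel $|t-s|^{2H-2}$. It is positive semidefinite because this kernel is a covariance, and it is bounded by Schur's test because $2H-2>-1$. Put
\[
A=K^{1/2},\qquad W(f)=B(Af)\quad(f\in\LL).
\]
Then $\E[W(f)W(g)]=\langle f,Kg\rangle$, so $W$ has the law of the noise in \eqref{e:she}. Its multiple Wiener integrals are $\mathbf I_m(F)=I_m(A^{\otimes m}F)$ for $F\in\LL^{\otimes m}$. Its multiple Stratonovich integrals are the $L^2$ limits
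\begin{equation}\label{e:strat-int}
\mathbb I_m(F)=\lim_{\ep\to0}\int F(\bt,\by)\prod_{j=1}^m\dot W^\ep(t_j,y_j)\D\bt\D\by,\qquad
\dot W^\ep(t,y)=W\big(p_\ep(\cdot-t)\otimes p_\ep(\cdot-y)\big),
\end{equation}
for integrable $F$, whenever the limit exists. The function of time in the last expression is restricted to $[0,1]$.

Iterating the mild form of \eqref{e:she} at $(1,x_0)$ produces the kernels
\[
\prod_{j=1}^m\fg(t_{j+1}-t_j,y_{j+1}-y_j)\,\one_{\Delta_m}(\bt),\qquad (t_{m+1},y_{m+1})=(1,x_0).
\]
The reflection $(t,y)\mapsto(1-t,x_0-y)$ preserves the law of the noise on $[0,1]\times\R$, so we may take $W$ to be the reflected noise. After reversing the order of the variables, the kernels become
\[
g_m(\bt,\by)=\prod_{j=1}^m\fg(t_j-t_{j-1},y_j-y_{j-1})\,\one_{\Delta_m}(\bt),\qquad y_0=0,
\]
and the two solutions are
\begin{equation}\label{e:series}
u(1,x_0)=1+\sum_{m\ge1}\beta^m\,\mathbb I_m(g_m),\qquad
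\tilde u(1,x_0)=1+\sum_{m\ge1}\beta^m\,\mathbf I_m(g_m).
\end{equation}

\subsection{The Stratonovich solution}

In this subsection $\theta>1/2$. For $a>0$, let
\[
D_a(\xi)=\iint|t-s|^{2H-2}\e^{-a|t-s||\xi|^\rho}\D s\D t .
\]
Integrating in $\xi$ first and using $2H-2-1/\rho=2\theta-2>-1$, we get
\begin{equation}\label{e:D}
\int_\R D_a(\xi)\D\xi=2\Gamma(1+1/\rho)\,a^{-1/\rho}\iint|t-s|^{2\theta-2}\D s\D t<\infty .
\end{equation}
Write $\e^{\ii\xi X}$ for the function $t\mapsto\e^{\ii\xi X_t}$ on $[0,1]$. Since $\E_X\|A\e^{\ii\xi X}\|^2=D_{c_\rho}(\xi)$, the formula
\[
\hat h(\xi)=A\e^{\ii\xi X}
\]
defines a random $h\in\LL$ with $\E_X\|h\|^2<\infty$. It is real-valued because $\hat h(-\xi)=\overline{\hat h(\xi)}$. The variable $B(h)$ plays the role of the energy $\int_0^1\dot W(t,X_t)\D t$.

The next proposition will be applied twice: to the mollified noise, and to the lattice model.

\begin{prop}\label{p:key}
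Assume $\theta>1/2$. For each $n$, let $R_n$ be a bounded operator on $L^2[0,1]$, let $d_n\in L^2(\R)$ be real, and let $V^n$ be a measurable process on $[0,1]$ with independent increments. Put
\[
f_n(t,y)=d_n(y-V^n_t),\qquad h_n=R_nf_n,\qquad q_n(z)=\int_\R d_n(y)d_n(y-z)\D y .
\]
Suppose that, for all $s,t\in[0,1]$ and $\xi\in\R$:
\begin{enumerate}
\item[(a)] $R_n\to A$ strongly, $|\hat d_n(\xi)|\le1$, $\hat d_n(\xi)\to1$, and $V^n_t\to X_t$ almost surely;
\item[(b)] $R_n^*R_n$ has an integral kernel $\kappa_n$ with $|\kappa_n(s,t)|\le C|t-s|^{2H-2}$;
\item[(c)] $|\hat d_n(\xi)|^2\,\big|\E_X\e^{\ii\xi(V^n_t-V^n_s)}\big|\le C\e^{-c|t-s||\xi|^\rho}$;
\item[(d)] $q_n(V^n_t-V^n_s)\ge0$.
\end{enumerate}
Then $\E\e^{\lambda|B(h)|}<\infty$ for every $\lambda>0$. Moreover, for every continuous function $\Phi$ of at most exponential growth and every $1\le p<\infty$,
\[
\E_X\Phi(B(h_n))\longrightarrow\E_X\Phi(B(h))\quad\text{in }L^p .
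\]
\end{prop}

\begin{proof}
\emph{Step 1: convergence of the energies.}
We have $\hat h_n(\xi)=\hat d_n(\xi)R_n\e^{\ii\xi V^n}$, so
\[
\|\hat h_n(\xi)-\hat h(\xi)\|\le\|R_n\|\,\|\e^{\ii\xi V^n}-\e^{\ii\xi X}\|+\big\|(\hat d_n(\xi)R_n-A)\e^{\ii\xi X}\big\| .
\]
By (a) and bounded convergence, $\E_X\|\hat h_n(\xi)-\hat h(\xi)\|^2\to0$ for each $\xi$. By (b) and (c),
\[
\E_X\|\hat h_n(\xi)\|^2=|\hat d_n(\xi)|^2\iint \kappa_n(s,t)\,\E_X\e^{\ii\xi(V^n_t-V^n_s)}\D s\D t\le CD_c(\xi).
\]
Thus \eqref{e:D} allows dominated convergence in $\xi$, and
\begin{equation}\label{e:energy}
\E|B(h_n)-B(h)|^2=\frac1{2\pi}\int_\R\E_X\|\hat h_n(\xi)-\hat h(\xi)\|^2\D\xi\longrightarrow0 .
\end{equation}

\emph{Step 2: exponential moments.}
The function $q_n$ is bounded and even. By (b) and (d),
\[
\|h_n\|^2=\iint \kappa_n(s,t)\,q_n(V^n_t-V^n_s)\D s\D t\le C\int_0^1\Lambda_s\D s,
\]
where
\[
\Lambda_s=\int_s^1(t-s)^{2H-2}q_n(V^n_t-V^n_s)\D t .
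\]
Jensen's inequality in $s$ gives $\E_X\e^{\lambda\|h_n\|^2}\le\sup_s\E_X\e^{C\lambda\Lambda_s}$ for $\lambda>0$.

Since $q_n(z)=\frac1{2\pi}\int|\hat d_n(\xi)|^2\e^{\ii\xi z}\D\xi$, condition (c) implies
\[
\sup_{z\in\R}\big|\E_Xq_n(z+V^n_t-V^n_r)\big|\le C(t-r)^{-1/\rho}\qquad(r<t).
\]
Let $s=r_0<r_1<\dots<r_m<1$. Integrate out the independent increments of $V^n$ one at a time, starting from the last. The remaining factors are nonnegative by (d), so
\[
\E_X\prod_{j=1}^mq_n(V^n_{r_j}-V^n_s)\le C^m\prod_{j=1}^m(r_j-r_{j-1})^{-1/\rho}.
\]
Also $(r_j-s)^{2H-2}\le(r_j-r_{j-1})^{2H-2}$, because $H\le1$. Therefore
\[
\frac{\E_X\Lambda_s^m}{m!}\le C^m\int_{s<r_1<\dots<r_m<1}\prod_{j=1}^m(r_j-r_{j-1})^{2\theta-2}\D r_1\cdots\mathrm dr_m\le C^mJ_m(2\theta-1),
\]
where $J_m$ is the Dirichlet integral \eqref{e:dirichlet}. Summing over $m$, we obtain
\begin{equation}\label{e:exp}
\sup_n\E\e^{\lambda|B(h_n)|}\le2\sup_n\E_X\e^{\lambda^2\|h_n\|^2/2}<\infty\qquad\text{for every }\lambda>0 .
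\end{equation}

\emph{Step 3: conclusion.}
By \eqref{e:energy} and Fatou's lemma, \eqref{e:exp} extends to $B(h)$. The variables $\Phi(B(h_n))$ converge to $\Phi(B(h))$ in probability and are bounded in every $L^p$, so they converge in every $L^p$. Finally, $\E_X$ is a contraction on $L^p$.
\end{proof}

\begin{prop}\label{p:FK}
If $\theta>1/2$, the integrals $\mathbb I_m(g_m)$ exist, the first series in \eqref{e:series} converges in $L^p$ for all $1\le p<\infty$, and
\[
u(1,x_0)=\E_X\e^{\beta B(h)} .
\]
\end{prop}

\begin{proof}
Let $M_\ep f(s)=\int_0^1p_\ep(s-t)f(t)\D t$. We apply Proposition~\ref{p:key} along an arbitrary sequence $\ep\to0$, with
\[
R_\ep=AM_\ep,\qquad d_\ep=p_\ep,\qquad V^\ep=X .
\]
Conditions (a), (c) and (d) are immediate. For (b), the kernel of $M_\ep KM_\ep$ is nonnegative and at most
\[
\int_\R p_{2\ep}(r)\,|t-s-r|^{2H-2}\D r .
\]
Put $\ell=|t-s|>0$. The region $|t-s-r|\ge\ell/2$ contributes at most $(\ell/2)^{2H-2}$. On its complement $p_{2\ep}(r)\le1/|r|\le2/\ell$, so the complement contributes at most $C\ell^{-1}\ell^{2H-1}$. This proves (b).

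By linearity and continuity of $W$, we have $\int_0^1\dot W^\ep(t,X_t)\D t=B(h_\ep)$. For $\bt\in\Delta_m$, the function $g_m(\bt,\cdot)$ is the density of $(X_{t_1},\dots,X_{t_m})$. The ordinary Fubini theorem therefore gives
\[
\int g_m(\bt,\by)\prod_{j=1}^m\dot W^\ep(t_j,y_j)\D\bt\D\by
=\E_X\int_{\Delta_m}\prod_{j=1}^m\dot W^\ep(t_j,X_{t_j})\D\bt
=\frac{\E_X[B(h_\ep)^m]}{m!}.
\]
Taking $\Phi(z)=z^m$ in Proposition~\ref{p:key} yields $\mathbb I_m(g_m)=\E_X[B(h)^m]/m!$. We may sum over $m$ in $L^p$ because $\E\e^{p\beta|B(h)|}<\infty$.
\end{proof}

\begin{remark}
The choice $R_\ep=A$, $d_\ep=p_\ep$, $V^\ep=X$ in \eqref{e:energy} shows that $B(h)$ is also the limit of the energies mollified in space only. So, up to the reflection, Proposition~\ref{p:FK} is the Feynman-Kac formula of \cite[Section 2.2]{RSW}, and $u(1,x_0)$ is the same random variable in both papers.
\end{remark}

\subsection{The It\^o-Skorohod solution}

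We now drop the assumption $\theta>1/2$. For distinct positive times, let $G_m(\bt,\cdot)$ be the density of $(X_{t_1},\dots,X_{t_m})$. Thus $G_m$ is $m!$ times the symmetrization of $g_m$. For $s<t$, put
\[
b(s,t)=\|\fg(t-s,\cdot)\|^2=\frac1{2\pi}\int_\R\e^{-2c_\rho(t-s)|\xi|^\rho}\D\xi=C(t-s)^{-1/\rho}.
\]
Since $\rho>1$,
\begin{equation}\label{e:Gnorm}
\|G_m\|^2=m!\int_{\Delta_m}\prod_{j=1}^mb(t_{j-1},t_j)\D\bt\le m!\,C^mJ_m(1-1/\rho).
\end{equation}
By \eqref{e:wiener}, \eqref{e:dirichlet} and the boundedness of $A$, the second series in \eqref{e:series} converges in $L^2$. It can be written as
\begin{equation}\label{e:utilde}
\tilde u(1,x_0)=1+\sum_{m\ge1}\frac{\beta^m}{m!}\,I_m(A^{\otimes m}G_m).
\end{equation}

\section{On the convergences}\label{s:conv}

The reflection $(i,l)\mapsto(N+1-i,k_N-l)$ preserves the law of $\omega$ on $\NN\times\Z$ and maps $\bar S$ to $S$. We may therefore replace $\bar S$ by $S$ in both partition functions. Denote the resulting variables, at inverse temperature $\beta N^{-\theta}$, by $Z_N$ and $\tilde Z_N$.

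\subsection{Coupling of the walk and of the disorder}

Let
\[
X^N_t=N^{-1/\rho}S_{\lceil Nt\rceil},\qquad T_N=[-\pi N^{1/\rho},\pi N^{1/\rho}],\qquad
\varphi_N(s,t;\xi)=\E_X\e^{\ii\xi(X^N_t-X^N_s)} .
\]
The process $X^N$ has independent increments, and $T_N$ is one period of $\varphi_N(s,t;\cdot)$. By Theorem~\ref{t:skorokhod}, we can choose a copy of $S$ for each $N$ so that
\begin{equation}\label{e:paths}
X^N_t\to X_t\quad\text{almost surely, for each }t\in[0,1].
\end{equation}

\begin{lemma}\label{l:walk}
For $0\le s<t\le1$ and $\xi\in T_N$, we have $|\varphi_N(s,t;\xi)|\le C\e^{-c(t-s)|\xi|^\rho}$.
\end{lemma}

\begin{proof}
By \eqref{e:walk}, $\psi(wn^{-1/\rho})^n\to\e^{-c_\rho|w|^\rho}$ locally uniformly in $w$. Take $n=\lfloor|v|^{-\rho}\rfloor$ and $w=vn^{1/\rho}$. This gives $-\log|\psi(v)|\sim c_\rho|v|^\rho$ as $v\to0$. Since $|\psi|$ is continuous and less than one elsewhere on $[-\pi,\pi]$, it follows that $|\psi(v)|\le\e^{-c|v|^\rho}$ on $[-\pi,\pi]$. The increment $X^N_t-X^N_s$ consists of at least $N(t-s)-1$ steps, and $|\xi|^\rho/N\le\pi^\rho$. Hence $|\varphi_N(s,t;\xi)|\le\e^{c\pi^\rho}\e^{-c(t-s)|\xi|^\rho}$.
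\end{proof}

Next, let $K_N$ be the operator on $L^2[0,1]$ with kernel
\[
\gamma_N(s,t)=N^{2-2H}\gamma(\lceil Nt\rceil-\lceil Ns\rceil).
\]
It is positive semidefinite because $\gamma$ is a covariance. Put $A_N=K_N^{1/2}$.

\begin{lemma}\label{l:root}
We have $|\gamma_N(s,t)|\le C|t-s|^{2H-2}$, and $A_N\to A$ strongly.
\end{lemma}

\begin{proof}
By \eqref{e:disorder}, $|\gamma(n)|\le C(1+|n|)^{2H-2}$. Also $\lceil Nt\rceil-\lceil Ns\rceil$ differs from $N(t-s)$ by less than one. This gives the bound, and \eqref{e:disorder} gives $\gamma_N(s,t)\to|t-s|^{2H-2}$ for $s\ne t$.

For $f\in L^2[0,1]$ we have $|K_Nf|\le CK|f|\in L^2$. Dominated convergence yields $K_Nf\to Kf$, first almost everywhere and then in $L^2$. The $K_N$ are uniformly bounded, so $P(K_N)\to P(K)$ strongly for every polynomial $P$. It remains to approximate the square root uniformly by polynomials on an interval $[0,C]$ containing all the spectra.
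\end{proof}

We represent lattice sites by translates of
\[
d_N(y)=\frac{\sin(\pi N^{1/\rho}y)}{\pi y},\qquad\text{for which}\quad \hat d_N=\one_{T_N}.
\]
By Plancherel's identity, $q_N(z)=\int d_N(y)d_N(y-z)\D y$ equals $d_N(z)$. In particular,
\begin{equation}\label{e:orth}
q_N(N^{-1/\rho}l)=N^{1/\rho}\one_{\{l=0\}}\qquad(l\in\Z).
\end{equation}
For $(n,l)\in\NN\times\Z$, define
\[
\chi_{n,l}(t,y)=\one_{\{\lceil Nt\rceil=n\}}\,d_N(y-N^{-1/\rho}l),\qquad
\omega_N(n,l)=N^\theta B(A_N\chi_{n,l}).
\]
This centered Gaussian field has covariance
\[
N^{2\theta}\langle\chi_{n,l},K_N\chi_{n',l'}\rangle
=N^{2\theta}\,N^{-2H}\gamma(n-n')\,N^{1/\rho}\one_{\{l=l'\}}
=\gamma(n-n')\one_{\{l=l'\}} .
\]
So $\omega_N$ is a copy of $\omega|_{\NN\times\Z}$, and we use it as the disorder in $Z_N$ and $\tilde Z_N$.

Put $f_N(t,y)=d_N(y-X^N_t)$ and $h_N=A_Nf_N$. Since $f_N=\sum_{n=1}^N\chi_{n,S_n}$, the rescaled energy is
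\[
N^{-\theta}\sum_{n=1}^N\omega_N(n,S_n)=B(h_N).
\]
Its variance given the walk is $\|h_N\|^2=N^{-2\theta}\sum_{i,j=1}^N\gamma(i-j)\one_{\{S_i=S_j\}}$. Consequently
\begin{equation}\label{e:Z}
Z_N=\E_X\e^{\beta B(h_N)},\qquad \tilde Z_N=\E_X\e^{\beta B(h_N)-\beta^2\|h_N\|^2/2}.
\end{equation}

\subsection{Convergence of the rescaled partition functions}

\begin{proof}[Proof of Theorem~\ref{t:strat}]
Apply Proposition~\ref{p:key} with $R_N=A_N$, $V^N=X^N$ and the sinc function $d_N$. Conditions (a) and (b) follow from Lemma~\ref{l:root}, \eqref{e:paths} and $\hat d_N=\one_{T_N}$. Condition (c) is Lemma~\ref{l:walk}, and (d) follows from \eqref{e:orth}. With $\Phi(z)=\e^{\beta z}$, \eqref{e:Z} and Proposition~\ref{p:FK} give
\[
Z_N\longrightarrow\E_X\e^{\beta B(h)}=u(1,x_0)\quad\text{in }L^p,\quad 1\le p<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:skor}]
For fixed $N$, the function $f_N$ takes countably many values in $\LL$, and they all have the same norm. We may therefore expand \eqref{e:Z} by \eqref{e:wiener} and average term by term in $L^2$:
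\[
\tilde Z_N=1+\sum_{m\ge1}\frac{\beta^m}{m!}\,I_m(A_N^{\otimes m}G^N_m),\qquad G^N_m=\E_X[f_N^{\otimes m}].
\]
Comparing with \eqref{e:utilde}, we get
\begin{equation}\label{e:diff}
\E|\tilde Z_N-\tilde u(1,x_0)|^2=\sum_{m\ge1}\frac{\beta^{2m}}{m!}\big\|A_N^{\otimes m}G^N_m-A^{\otimes m}G_m\big\|^2 .
\end{equation}

We claim that $G^N_m\to G_m$ in $\LL^{\otimes m}$. First, by \eqref{e:paths}, the Fourier transforms converge pointwise:
\[
\widehat{G^N_m}(\bt,\bxi)=\one_{T_N^m}(\bxi)\,\E_X\e^{\ii\sum_j\xi_jX^N_{t_j}}\longrightarrow\E_X\e^{\ii\sum_j\xi_jX_{t_j}}=\widehat{G_m}(\bt,\bxi).
\]
Second, for $\bt\in\Delta_m$, independence of the increments gives
\[
\E_X\e^{\ii\sum_j\xi_jX^N_{t_j}}=\prod_{j=1}^m\varphi_N(t_{j-1},t_j;\xi_j+\dots+\xi_m).
\]
Integrate the squared modulus over $\xi_1,\dots,\xi_m$ in this order. Each integral involves one factor and runs over a full period. By symmetry,
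\[
\|G^N_m\|^2=m!\int_{\Delta_m}\prod_{j=1}^mb_N(t_{j-1},t_j)\D\bt,\qquad
b_N(s,t)=\frac1{2\pi}\int_{T_N}|\varphi_N(s,t;\xi)|^2\D\xi .
\]
Lemma~\ref{l:walk} gives $b_N(s,t)\le C(t-s)^{-1/\rho}$. Together with \eqref{e:paths} and dominated convergence, it also gives $b_N(s,t)\to b(s,t)$. Comparing with \eqref{e:Gnorm} and using dominated convergence in $\bt$, we find
\begin{equation}\label{e:GN}
\|G^N_m\|^2\le m!\,C^mJ_m(1-1/\rho),\qquad \|G^N_m\|\to\|G_m\| .
\end{equation}
The claim now follows from Lemma~\ref{l:riesz} and Plancherel's identity.

Since $A_N^{\otimes m}\to A^{\otimes m}$ strongly, each term of \eqref{e:diff} tends to zero. By \eqref{e:Gnorm}, \eqref{e:GN} and $\sup_N\|A_N\|<\infty$, the $m$th term is at most $(C\beta^2)^mJ_m(1-1/\rho)$, uniformly in $N$. These bounds are summable by \eqref{e:dirichlet}, so \eqref{e:diff} tends to zero.
\end{proof}

\appendix
\section{Standard results}\label{s:app}

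For $a>0$, Dirichlet's integral and Stirling's formula give
\begin{equation}\label{e:dirichlet}
J_m(a):=\int_{\Delta_m}\prod_{j=1}^m(t_j-t_{j-1})^{a-1}\D\bt=\frac{\Gamma(a)^m}{\Gamma(ma+1)},\qquad
\sum_{m\ge1}\lambda^mJ_m(a)<\infty\quad\text{for all }\lambda>0 .
\end{equation}

\begin{lemma}[F.~Riesz]\label{l:riesz}
If $F_n,F\in L^2$, $F_n\to F$ almost everywhere and $\|F_n\|\to\|F\|$, then $\|F_n-F\|\to0$.
\end{lemma}

\begin{proof}
Apply Fatou's lemma to $2|F_n|^2+2|F|^2-|F_n-F|^2\ge0$.
\end{proof}

\begin{theorem}[Skorokhod; see {\cite[Theorems 16.14 and 4.30]{Kallenberg}}]\label{t:skorokhod}
Let $S$ be a random walk and $X$ a L\'evy process such that $N^{-1/\rho}S_N$ converges to $X_1$ in distribution. Then $(N^{-1/\rho}S_{\lfloor Nt\rfloor})_{t\ge0}$ converges to $X$ in distribution in the Skorokhod $J_1$ topology. Copies of these processes can be defined on one probability space so that the convergence is almost sure.
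\end{theorem}

If $w_N\to w$ in this topology, $t_N\to t$, and $w$ is continuous at $t$, then $w_N(t_N)\to w(t)$. A L\'evy process is almost surely continuous at each fixed time. Taking $t_N=\lceil Nt\rceil/N$ therefore gives \eqref{e:paths}.

\end{document}
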